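\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

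\title{Finite-Time Blow-Up for Porous Medium Equations with Nonlocal L\'evy-type Pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the porous medium equation whose pressure is given by the inverse of a symmetric L\'evy operator can blow up in finite time, although it is the gradient flow of a positive definite, repulsive energy. This happens in every dimension $d\geq2$, for every analytic angular density of jumps with anisotropic covariance, once the order of the stable operator is close enough to two. The initial density is H\"older continuous and compactly supported, and the solution is unique among energy solutions and limits of the minimizing movement scheme. The $L^p$ decay estimates known for the fractional Laplacian therefore fail for large $p$. We prove that they persist for $p$ close to one. For interactions of Coulomb type, blow-up occurs if and only if the interaction is anisotropic.
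\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We are concerned with the boundedness of nonnegative solutions to
\begin{align}\label{eq:main}
\begin{cases}
\partial_tu-\div(u\nabla v)=0&\quad\text{in }(0,T)\times\R^d,\\
Lv=u&\quad\text{in }(0,T)\times\R^d,\\
u(0)=u_0,
\end{cases}
\end{align}
where $d\geq2$, $u_0$ is a probability density, and $L$ is a symmetric L\'evy operator with kernel $\nu\geq0$ and symbol $\psi$:
\begin{align*}
Lf(x)=2\operatorname{p.v.}\int_{\R^d}(f(x)-f(y))\nu(x-y)\d y,\qquad \psi(\xi)=2\int_{\R^d}(1-\cos(\xi\cdot h))\nu(h)\d h .
\end{align*}
The pressure is $v=K*u$, where convolution with $K$ has the multiplier $1/\psi$. Formally, Eq.~\eqref{eq:main} is the gradient flow, for the 2-Wasserstein distance $W$, of the energy
\begin{align*}
\cF(u)=\frac12\int_{\R^d}|\widehat u(\xi)|^2\psi^{-1}(\xi)\d\xi=\frac12\iint K(x-y)\d u(x)\d u(y).
\end{align*}
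We work with the stable kernels
\begin{align}\label{eq:stable}
\nu(h)=\kappa(h/|h|)\,|h|^{-d-2s},\qquad 0<s<1,
\end{align}
where $\kappa$ is smooth, even and positive on $\Sp$. Throughout, $\alpha:=2-2s$.

\subsection{Relation to the fractional Laplacian}
For $L=(-\Delta)^s$, Eq.~\eqref{eq:main} is the model of Caffarelli and V\'azquez \cite{CV11}. Its solutions become bounded and H\"older continuous at once \cite{CSV13,CV16}. Lisini, Mainini and Segatti \cite{LMS18} constructed them by minimizing movements and proved
\begin{align}\label{eq:decay}
\|u(t)\|_{L^p(\R^d)}\leq C_p\,t^{-\frac{p-1}{p}\frac{d}{d+\alpha}},\qquad t>0,\quad 1\leq p\leq\infty .
\end{align}
Solutions are also bounded in the Coulomb case $s=1$, see \cite{LZ00,SV14}. The reason is visible in the form
\begin{align*}
\partial_tu=\nabla v\cdot\nabla u-u\,\widetilde Lu,\qquad \widetilde L:=-\Delta L^{-1},
\end{align*}
since $\widetilde L=(-\Delta)^{1-s}$ obeys a maximum principle.

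Foghem, Padilla-Garza and Schmidtchen \cite{FPS25} extended the variational construction to L\'evy operators. They showed that the $L^p$ norms do not increase if $\widetilde L$ is again a L\'evy operator, and left open whether estimates such as \eqref{eq:decay} hold. For the kernels \eqref{eq:stable}, Carrillo, Guimar\~aes, Padilla-Garza and Shu \cite{CGPS26} recently obtained the $L^\infty$ decay and H\"older regularity when $\Delta K>0$ away from the origin. This is the strict form of the same hypothesis on $\widetilde L$. Without it the interaction is still repulsive, $\widetilde L$ is still a positive elliptic operator of order $\alpha$, and both the energy and the entropy are dissipated. To our knowledge, it was not known whether the density can then become unbounded.

\subsection{Our contribution}
We prove that it can, and that an arbitrarily weak anisotropy suffices if $s$ is close to one. The singularity forms at a point of vacuum. The surrounding mass squeezes the fluid near that point in some directions and stretches it in others. For an anisotropic pressure the squeezing can dominate, and each compressed shell then compresses the next, smaller one at a higher rate.

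Two ideas are borrowed from the Euler equations. The first is that, near a point of low H\"older regularity, the velocity is linear to leading order; see Kiselev and \v{S}ver\'ak \cite{KS14}, Elgindi and Jeong \cite{EJ20}, and Elgindi \cite{Elg21}. The second, which we take from C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ23}, is to prescribe the singular state and solve backward in time. Blow-up for scalar stretching equations without transport is studied in \cite{BE24}.

There are two new difficulties. First, the shells undergo unbounded deformations, which in general destroy the strain they produce. We find angular profiles, made of logarithms of linear forms, that are invariant up to constants under the deformation they generate. Second, for $s<1$ the equation is parabolic wherever $u>0$, so the backward problem is ill-posed in Sobolev and H\"older spaces. We solve it in a Gevrey class whose radius depends on space and time and shrinks along the flow.

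\subsection{Main results and further comments}
A \emph{classical solution} on $[0,T)$ is a continuous distributional solution $u\geq0$, supported in a fixed ball, such that $\nabla v$ is Lipschitz in $x$, locally uniformly in $t\in[0,T)$. An \emph{energy solution} is a narrowly continuous curve $\mu:[0,T]\to\mathcal P_2(\R^d)$ that belongs to $L^2((0,T)\times\R^d)$, solves Eq.~\eqref{eq:main} in distributions, and satisfies
\begin{align*}
\cF(\mu(t))+\int_0^t\!\int_{\R^d}|\nabla K*\mu|^2\d\mu\d t'\leq\cF(u_0),\qquad 0\leq t\leq T.
\end{align*}
The \emph{minimizing movement scheme} is that of \cite{LMS18,FPS25}. For $0<\tau<1/2$, let $u^0_\tau$ be the heat flow of $u_0$ at time $1/|\log\tau|$, let $u_\tau^n$ minimize $\cF+\frac1{2\tau}W^2(\cdot,u_\tau^{n-1})$, and set $u_\tau(t)=u_\tau^{\lceil t/\tau\rceil}$.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and let $\kappa$ be positive, even and real analytic on $\Sp$. Assume that $\Sigma:=\int_{\Sp}\theta\otimes\theta\,\kappa(\theta)\d\theta$ is not a multiple of the identity. Then there are $\eps\in(0,\frac14)$ and $s_0\in(1-\frac\eps2,1)$ with the following property. For all $s\in(s_0,1)$ and $T>0$, Eq.~\eqref{eq:main} with the kernel \eqref{eq:stable} has a classical solution $u$ on $[0,T)$, of mass one, for which the following hold with $\gamma:=\eps-\alpha>0$.
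\begin{enumerate}[$(i)$]
\item \textbf{Regularity.} For $0\leq t<T$ we have $u(t)\in C_c^{\alpha+\eps/2}(\R^d)\cap C^\infty(\R^d\setminus\{0\})$.
\item \textbf{Blow-up.} For some $C>0$ and all $0\leq t<T$,
\begin{align*}
C^{-1}(T-t)^{-\gamma/\eps}\leq\|u(t)\|_{L^\infty(\R^d)}\leq C(T-t)^{-\gamma/\eps}.
\end{align*}
The limit $u(T)$ exists in $L^1(\R^d)$. Near the origin it equals $|x|^{-\gamma}H(x/|x|)$ with $H$ positive and analytic. In particular, $\|u(t)\|_{L^p(\R^d)}\to\infty$ as $t\to T$ for every $p\geq d/\gamma$.
\item \textbf{Uniqueness.} Every energy solution with datum $u_0=u(0)$ equals $u$ on $[0,T]$.
\item \textbf{Convergence of the scheme.} As $\tau\to0$, $u_\tau(t)\to u(t)$ narrowly for every $t\in[0,T]$.
\end{enumerate}
\end{theorem}

Hence \eqref{eq:decay} fails at every prescribed time for all large $p$. The hypothesis on $\widetilde L$ cannot be removed from \cite[Theorem 1.1$(vi)$]{FPS25}, nor from the $L^\infty$ estimate of \cite{CGPS26}. Note that our initial datum is more regular than the Barenblatt profile, which is only $C^{\alpha/2}$.

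Items $(i)$ and $(ii)$ hold for more general pressures,
\begin{align}\label{eq:pressure}
\widehat v(\xi)=\Psi(\xi)|\xi|^{-2s}\,\widehat u(\xi).
\end{align}
For $0<c\leq\frac12$, let $\cA_c$ be the space of bounded holomorphic functions on $\{\zeta\in\mathbb C^d:|\operatorname{Im}\zeta|<c|\operatorname{Re}\zeta|\}$ that are even, homogeneous of degree zero and real on $\R^d\setminus\{0\}$. It carries the supremum norm. Every even real analytic function on $\Sp$ extends to an element of some $\cA_c$.

\begin{theorem}\label{thm:general}
Let $\Psi_0\in\cA_c$ be nonconstant. There are $\eps\in(0,\frac14)$ and $\varkappa\in(0,\frac\eps2)$ with the following property. If $1-\varkappa\leq s\leq1$, $\|\Psi-\Psi_0\|_{\cA_c}\leq\varkappa$ and $T>0$, then $\partial_tu=\div(u\nabla v)$ with the pressure \eqref{eq:pressure} has a classical solution of mass one satisfying $(i)$ and $(ii)$.

In particular, for $s=1$ and $\Psi\in\cA_c$ nonnegative on $\Sp$, all classical solutions are bounded if and only if $\Psi$ is constant.
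\end{theorem}

The restriction to large $p$ in Theorem \ref{thm:main} is necessary.

\begin{theorem}\label{thm:decay}
For every $d\geq2$, $s\in(0,1)$ and every kernel \eqref{eq:stable} there is $p_1>1$ with the following property. If $u_0\in\mathcal P_2(\R^d)$ and $\cF(u_0)<\infty$, then every limit of the minimizing movement scheme satisfies \eqref{eq:decay} for $1<p<p_1$, with $C_p$ independent of $u_0$.
\end{theorem}

Our construction needs $s$ close to one. It does not decide whether blow-up occurs for small $s$, for radial kernels, or from $C^\infty$ data.

The paper proceeds as follows. Section \ref{sec:kernels} contains the kernel estimates and the angular profile. In Section \ref{sec:velocity} we introduce the Gevrey class and expand the velocity. Section \ref{sec:backward} solves the backward equation and proves Theorem \ref{thm:general} and items $(i)$--$(ii)$ of Theorem \ref{thm:main}. Items $(iii)$--$(iv)$ are proved in Section \ref{sec:unique}, and Theorem \ref{thm:decay} in Section \ref{sec:decay}. Section \ref{sec:examples} gives examples.

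\section{L\'evy operators and their kernels}\label{sec:kernels}
We write $|M|$ for the operator norm of a matrix, and $|\nabla^jf|$ for the largest absolute value of a partial derivative of order $j$.

\subsection{Analytic symbols}
Let $0\leq\alpha\leq\frac14$ and $\Psi\in\cA_c$. Then \eqref{eq:pressure} means $\nabla v=k*u$, where $k$ has the multiplier $i\xi\Psi(\xi)|\xi|^{-2s}$. The kernel $k$ is odd, homogeneous of degree $1-d-\alpha$, smooth away from the origin and locally integrable.

\begin{lemma}\label{lem:kernel}
There is $\Lambda\geq1$, depending only on $d$, $c$ and a bound for $\|\Psi\|_{\cA_c}$, such that
\begin{align}\label{eq:k}
|\nabla^jk(x)|\leq\Lambda^{j+1}j!\,|x|^{1-d-\alpha-j},\qquad j\geq0.
\end{align}
Moreover, $Dk|_{\Sp}$ depends continuously on $(\alpha,\Psi)$ in the uniform norm.
\end{lemma}

\begin{proof}
Set $q(\zeta)=i\zeta\Psi(\zeta)(\zeta\cdot\zeta)^{-s}$. This function is holomorphic in the cone, where $\operatorname{Re}\zeta\cdot\zeta\geq\frac35|\zeta|^2$. Fix $\theta\in\Sp$. In the inversion formula for $\partial^\beta k(\theta)$, insert the factor $e^{-\tau\zeta\cdot\zeta}$, move the contour to $\zeta=\xi+\frac{ic}2|\xi|\theta$ by Cauchy's theorem, and let $\tau\to0$. This gives
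\begin{align*}
\partial^\beta k(\theta)=(2\pi)^{-d}\int_{\R^d}(i\zeta)^\beta q(\zeta)\,e^{i\theta\cdot\xi-c|\xi|/2}\Big(1+\frac{ic}{2}\frac{\theta\cdot\xi}{|\xi|}\Big)\d\xi .
\end{align*}
The integrand is bounded by $C(2|\xi|)^{|\beta|}|\xi|^{\alpha-1}e^{-c|\xi|/2}$. Both claims follow.
\end{proof}

For the kernel \eqref{eq:stable}, polar coordinates give $\psi(\xi)=c_s\int_{\Sp}|\xi\cdot\theta|^{2s}\kappa(\theta)\d\theta$ with $c_s>0$. After a linear change of time, the pressure is \eqref{eq:pressure} with $\Psi_s:=c_s|\xi|^{2s}/\psi$.

\begin{lemma}\label{lem:stable}
If $\kappa$ is real analytic, then $\Psi_s\to|\xi|^2/(\xi\cdot\Sigma\xi)$ in some $\cA_c$ as $s\to1$.
\end{lemma}

\begin{proof}
Near any point of $\Sp$, choose an analytic family of rotations $R_\omega$ with $R_\omega e_1=\omega$. Then
\begin{align*}
\Psi_s(\xi)^{-1}=\int_{\Sp}|\theta_1|^{2s}\kappa(R_{\xi/|\xi|}\theta)\d\theta .
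\end{align*}
The last factor has a bounded holomorphic extension in $\xi$ to a neighbourhood independent of $\theta$. By compactness and homogeneity, all the functions $1/\Psi_s$ extend to one cone. There they converge uniformly to $\zeta\cdot\Sigma\zeta/\zeta\cdot\zeta$, which is bounded away from zero if the cone is narrow.
\end{proof}

\subsection{Logarithmic plane waves}
Until the end of Section \ref{sec:backward} we fix a nonconstant $\Psi_0\in\cA_c$. Let $k_0$ be its kernel for $\alpha=0$, and put $\fm(\xi)=\Psi_0(\xi)\,\xi\otimes\xi/|\xi|^2$. Anisotropy is used only in the next lemma.

\begin{lemma}\label{lem:G}
There are finitely many unit vectors $\omega_j$ and real numbers $\lambda_j$ with $\sum_j\lambda_j=0$ such that $G:=\sum_j\lambda_j\fm(\omega_j)$ has trace $2$ and has every $\omega_j$ as an eigenvector.
\end{lemma}

\begin{proof}
If $\Psi_0(\omega_1)\neq\Psi_0(\omega_2)$ for an orthonormal pair, use this pair with $\lambda_1=-\lambda_2=2/(\Psi_0(\omega_1)-\Psi_0(\omega_2))$. Otherwise $\Psi_0$ is constant on each orthonormal basis, and there are two bases on which it takes values $b\neq b'$. Give their vectors the weights $\lambda$ and $-\lambda$, respectively. Then $G=\lambda(b-b')I$, and we choose $\lambda$ so that $\tr G=2$.
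\end{proof}

For $\det M>0$ define the smooth function
\begin{align*}
F(M):=\frac1{\det M}\sum_j\lambda_j\fm(M^{-T}\omega_j).
\end{align*}
For $Z>0$, the symmetric matrix $Z^G=\exp(G\log Z)$ has determinant $Z^2$ and preserves each direction $\omega_j$. Since $F(I)=G$, there is $\ell_0\geq1$ such that
\begin{align}\label{eq:F}
\big|F\big((I+E)Z^G\big)-Z^{-2}G\big|=Z^{-2}|F(I+E)-G|\leq\ell_0Z^{-2}|E|\qquad\text{for }|E|\leq\tfrac12 .
\end{align}
For $0<\delta\leq\frac12$, set $N:=4+4\log(1/\delta)\sum_j|\lambda_j|$ and
\begin{align*}
g_\delta(x):=\frac N4+\frac12\sum_j\lambda_j\log\Big(\delta^2+\frac{(\omega_j\cdot x)^2}{|x|^2}\Big).
\end{align*}
This function is even, analytic and homogeneous of degree zero, and $1\leq g_\delta\leq N/2$.

\begin{lemma}\label{lem:profile}
With $C_0$ independent of $M$ and $\delta$,
\begin{align*}
\Big|\frac1{\det M}\int_{\Sp}Dk_0(\theta)\,g_\delta(M^{-1}\theta)\d\theta-F(M)\Big|\leq C_0\,\delta\,\frac{|M||M^{-1}|}{\det M}.
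\end{align*}
\end{lemma}

\begin{proof}
The matrix $Dk_0$ is even, and the divergence theorem on an annulus shows that it has mean zero on $\Sp$. The distributional derivative of $k_0$ has the multiplier $-\fm$. It differs from $\operatorname{p.v.}Dk_0$ by a constant matrix times a Dirac mass. The formula for the multiplier of a homogeneous singular integral \cite[Ch.~II, \S4.2]{Ste70} therefore gives
\begin{align*}
\int_{\Sp}Dk_0(\theta)\log|\xi\cdot\theta|\d\theta=\fm(\xi)+\text{const},\qquad\xi\neq0 .
\end{align*}
As $\sum_j\lambda_j=0$, the difference in the statement vanishes if $g_\delta$ is replaced by $g:=\frac N4+\sum_j\lambda_j\log|\omega_j\cdot x|$. Let $\omega_j'$ be the unit vector along $M^{-T}\omega_j$, and let $b=\delta|M||M^{-1}|$. Then
\begin{align*}
|g_\delta-g|(M^{-1}\theta)\leq\frac12\sum_j|\lambda_j|\log\Big(1+\frac{b^2}{(\omega'_j\cdot\theta)^2}\Big).
\end{align*}
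The right-hand side has integral at most $C_0b$ over $\Sp$, because $\int_\R\log(1+b^2/z^2)\d z=2\pi b$.
\end{proof}

\section{A Gevrey class and estimates on the velocity}\label{sec:velocity}
Fix $\Lambda\geq1$, and let $\eps>0$ be small. In this section and the next, $k$ is any odd kernel, homogeneous of degree $1-d-\alpha$, that satisfies \eqref{eq:k} and
\begin{align}\label{eq:close}
0\leq\alpha<\eps,\qquad\sup_{\Sp}|Dk-Dk_0|\leq\eps .
\end{align}
Here $t\in[0,\eps]$ denotes the time \emph{remaining} until blow-up. We use the notation
\begin{align*}
\gamma=\eps-\alpha,\qquad\rho=|x|,\qquad a=\rho^{-\eps},\qquad Z=1+ta,\qquad\sigma=\frac aZ=\frac1{t+\rho^\eps}.
\end{align*}
To an even function $w$ we attach
\begin{align*}
\bb(t,x)&:=\int_{\R^d}\big(k(x-y)+k(y)\big)w(t,y)\d y,\\
\Phi_w(t,\rho)&:=\eps^{-1}\rho^{\gamma}\int_{\Sp}Dk(\theta)\,w(t,\rho\theta)\d\theta,\\
S(t,\rho)&:=\int_{|y|>\rho}Dk(y)\,w(t,y)\d y=\int_0^a\Phi_w\big(t,(a')^{-1/\eps}\big)\d a'.
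\end{align*}
If $w$ has compact support, then $\bb=k*w$. The matrix $S$ is the strain produced at the origin by the mass outside the ball of radius $\rho$.

\begin{remark}[Motivation]
Suppose that $w(0)=\eps\rho^{-\gamma}g_\delta$ and that the shell of radius $\rho$ moves with the linear field $Sx$. Its deformation matrix $M$ then formally solves $\partial_tM=SM$ and $\partial_aS=F(M)$. This system has the exact solution $M=Z^G$, $S=\sigma G$, $F(M)=Z^{-2}G$. The density has size $\eps\rho^{-\gamma}Z^{-2}$, which vanishes at the origin for every $t>0$. The next definition describes a neighbourhood of this approximate solution.
\end{remark}

We denote by $C_0$ constants that depend only on $d$, $\Lambda$ and $\Psi_0$. The parameters are fixed in the following order.
\begin{enumerate}[(1)]
\item $P:=2|G|+8\ell_0$.
\item $Z_*\geq2$ is large, $\eta:=Z_*^{-P-3}$ and $\delta:=\eta^2$. Thus $N\leq C_0\log Z_*$.
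\item $C_1:=C_0N+1$ with $C_0$ from \eqref{eq:S1}, $Q:=20dC_1$, and $r_0\geq4e\Lambda$ is large depending on $\delta$.
\item $\eps$ is small depending on all of the above. In particular, $Q\eps\leq\frac18$.
\end{enumerate}
Constants $C$, and those implicit in $O(\cdot)$, may depend on the parameters in (1)--(3). They do not depend on $\eps$, $\alpha$, $k$, or the order of differentiation. We set
\begin{align*}
A:=\eps N\rho^{-\gamma}Z^{-7/4},\qquad r:=\frac{r_0Z^Q}{\rho},\qquad\Theta_m:=A\,r^m(m!)^2 .
\end{align*}

\begin{definition}
Let $\cK$ be the set of continuous functions $w$ on $[0,\eps]\times(\R^d\setminus\{0\})$, even and smooth in $x$, such that
\begin{align}
|\nabla^mw|&\leq\Theta_m&&\text{for all }m\geq0,\label{eq:Ka}\\
|\Phi_w-Z^{-2}G|&\leq\eta Z^P&&\text{whenever }\rho\leq1\text{ and }Z\leq Z_*.\label{eq:Kb}
\end{align}
\end{definition}

The integrals defining $\bb$ and $S$ converge absolutely for $w\in\cK$, since their integrands are $O(|y|^{-d-\eps})$ at infinity.

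\begin{lemma}[The strain]\label{lem:strain}
If $Z_*$ is large enough, then for all $w\in\cK$,
\begin{align}
&|S|\leq C_0N\sigma,\qquad|\rho\,\partial_\rho S|\leq C\eps a,\label{eq:S1}\\
&|S-\sigma G|\leq\eta aZ^P+C\qquad\text{if }Z\leq Z_*,\label{eq:S2}\\
&\tr S\geq\tfrac{15}8\sigma-C.\label{eq:S3}
\end{align}
\end{lemma}

\begin{proof}
Write $Z'=1+ta'$. We have
\begin{align*}
|\Phi_w|\leq C_0NZ^{-7/4},\qquad\int_0^a(Z')^{-7/4}\d a'\leq\tfrac43\sigma,\qquad\int_0^a(Z')^{-2}\d a'=\sigma .
\end{align*}
Together with $\rho\,\partial_\rho S=-\eps a\Phi_w$, this gives \eqref{eq:S1}. Next, write $S-\sigma G=\int_0^a(\Phi_w-(Z')^{-2}G)\d a'$. The range $a'\leq1$ contributes at most $C$, so \eqref{eq:Kb} gives \eqref{eq:S2}.

Now let $Z$ be arbitrary. Where $a'>1$ and $Z'\leq Z_*$, the integrand is at most $Z_*^{-1}(Z')^{-2}$. The range $Z'>Z_*$ contributes at most $C_0NZ_*^{-3/4}/t$. It occurs only if $Z>2$, and then $1/t\leq2\sigma$. Hence
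\begin{align*}
|S-\sigma G|\leq\big(Z_*^{-1}+C_0Z_*^{-3/4}\log Z_*\big)\sigma+C .
\end{align*}
Since $\tr G=2$, \eqref{eq:S3} follows for large $Z_*$.
\end{proof}

The next lemma is a version, to all orders, of the expansions in \cite{KS14,Elg21}. It is essential that \eqref{eq:b2} loses only the factor $m+1$, and no factor exponential in $m$.

\begin{lemma}[The velocity]\label{lem:velocity}
For all $w\in\cK$,
\begin{align}
|\bb-Sx|\leq C\eps\sigma\rho,\qquad|D\bb-S|&\leq C\eps\sigma,\label{eq:b1}\\
|\nabla^{m+1}\bb|&\leq C\eps\sigma\,(m+1)\,r^m(m!)^2,\qquad m\geq1.\label{eq:b2}
\end{align}
\end{lemma}

\begin{proof}
Fix $t$, $x$ and $m\geq0$. Weights without an argument are evaluated at $x$. The logarithmic derivatives of $A$ and $r$ with respect to $\log\rho$ are bounded by $3\eps$ and $1+Q\eps$. With $\ell(y)=\max(|y|/\rho,\rho/|y|)$, this gives
\begin{align}\label{eq:slow}
A(y)\leq\ell(y)^{1/2}A,\qquad r(y)\leq\ell(y)^2r .
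\end{align}
Let $h=\rho/(2m+2)$, $h'=1/((m+1)^2r)\leq h$, and $B=B(x,h)$. On $B$ we have $\ell^{2m+2}\leq4$, and therefore $|\nabla^jw|\leq8\Theta_j$ for $j\leq m+1$.

We shall also use
\begin{align}\label{eq:comb}
j!\,(\Lambda/h)^j\,\Theta_{m-j}\leq2^{-j}\Theta_m,\qquad0\leq j\leq m .
\end{align}
This follows from $r\rho\geq4e\Lambda$, from $j!(m-j)!\leq m!$, and from $m!/(m-j)!\geq(m!)^{j/m}\geq((m+1)/e)^j$.

Let $|\beta|=m$. Keep $B$ fixed and differentiate $\bb$. Outside $B$ we leave the derivatives on $k$. Inside $B$ we move them onto $w$, one at a time. The result is
\begin{align*}
\partial_i\partial^\beta\bb(x)=\int_Bk(x-y)\,\partial_i\partial^\beta w(y)\d y+I_\partial+\int_{B^c}\partial_i\partial^\beta k(x-y)\,w(y)\d y .
\end{align*}
By \eqref{eq:k} and \eqref{eq:comb}, the boundary terms satisfy
\begin{align*}
|I_\partial|\leq\sum_{j=0}^m\int_{\partial B}|\nabla^jk(x-y)||\nabla^{m-j}w(y)|\leq Ch^{-\alpha}\Theta_m .
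\end{align*}
In the integral over $B$, the ball $B(x,h')$ contributes at most $C(h')^{1-\alpha}\Theta_{m+1}=C(h')^{-\alpha}\Theta_m$. On the remaining annulus we integrate by parts once. The integral over $B$ and $I_\partial$ are thus bounded by
\begin{align*}
C(h')^{-\alpha}\big(1+\log(h/h')\big)\Theta_m .
\end{align*}
Since $\alpha\leq\frac14$ and $\alpha Q\leq\frac18$,
\begin{align*}
(h')^{-\alpha}\leq C\rho^{-\alpha}(m+1)^{1/2}Z^{1/8},\qquad1+\log(h/h')\leq C(m+1)^{1/2}Z^{1/8}.
\end{align*}
Moreover, $A\rho^{-\alpha}Z^{1/4}\leq\eps N\sigma$. So these two terms are bounded by the right-hand side of \eqref{eq:b2}, also when $m=0$.

It remains to treat $B^c$. By \eqref{eq:slow}, $\int_{B^c}|x-y|^{-d-1}A(y)\d y\leq CA/h$. For $m\geq1$, the integral over $B^c$ is therefore at most
\begin{align*}
C(m+1)!\,(\Lambda/h)^mh^{-\alpha}A\leq C(m+1)2^{-m}h^{-\alpha}\Theta_m\leq Ch^{-\alpha}\Theta_m,
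\end{align*}
which proves \eqref{eq:b2}.

For $m=0$ we compare the integral over $B^c$ with $S$. The region $|y|\leq2\rho$ contributes at most $CA\rho^{-\alpha}$ to each. For $|y|>2\rho$, the evenness of $Dk$ gives $|Dk(x-y)-Dk(y)|\leq C\rho|y|^{-d-1-\alpha}$. By \eqref{eq:slow}, the difference is again at most $CA\rho^{-\alpha}\leq C\eps\sigma$. The bound on $\bb-Sx$ follows in the same way. The region $|y|\leq2\rho$ contributes at most $CA\rho^{1-\alpha}$, and for $|y|>2\rho$ we have $|k(x-y)+k(y)-Dk(y)x|\leq C\rho^2|y|^{-d-1-\alpha}$.
\end{proof}

For small $\eps$, the two lemmas yield
\begin{align}\label{eq:b3}
|\bb|\leq C_1\sigma\rho,\qquad|\nabla^{m+1}\bb|\leq C_1\sigma\,(m+1)\,r^m(m!)^2,\qquad m\geq0 .
\end{align}
The constant $C_1$ does not depend on $Q$ or $r_0$.

\section{Existence of solutions to the backward equation}\label{sec:backward}
Fix a radial function $0\leq\chi\leq1$, equal to one on $B(0,2)$ and supported in $B(0,3)$, with $|\nabla^m\chi|\leq C_0^m(m!)^2$. The singular state is
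\begin{align*}
w^0(x):=\eps|x|^{-\gamma}g_\delta(x)\chi(x).
\end{align*}

\begin{theorem}\label{thm:backward}
If $\eps$ is small enough, there is $w\in\cK$, nonnegative and supported in $B(0,4)$, such that
\begin{align*}
\partial_tw+\div(w\,k*w)=0\quad\text{in }[0,\eps]\times(\R^d\setminus\{0\}),\qquad w(0)=w^0 .
\end{align*}
Moreover, $w(t,x)\geq C^{-1}\eps\,t^{-\gamma/\eps}$ for $|x|=t^{1/\eps}$.
\end{theorem}

\begin{proof}
\textbf{Step 1. -- The set $\cK$ is not empty.}\\
Let $w_*=\eps\rho^{-\gamma}Z^{-2}g_\delta$. The factors $\rho^{-\gamma}$, $Z^{-2}$ and $g_\delta$ extend holomorphically to a polydisc of radius $\rho/C$ about $x$. There they are bounded by $C$ times their values at $x$, with $C$ depending on $\delta$ but not on $r_0$, $\eps$ or $t$. By Cauchy's estimates and the Leibniz rule, we can fix $r_0$ so that
\begin{align}\label{eq:initial}
|\nabla^mw_*|\leq\tfrac12\Theta_m,\qquad|\nabla^mw^0|\leq\tfrac12\Theta_m|_{t=0},\qquad m\geq0 .
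\end{align}
For $m=0$ this is just $g_\delta\leq N/2$. Lemma \ref{lem:profile} with $M=I$ and \eqref{eq:close} give $|\Phi_{w_*}-Z^{-2}G|\leq C_0\delta+C\eps\leq\eta$. Hence $w_*\in\cK$.

\medskip
\textbf{Step 2. -- The linear problem.}\\
Let $w\in\cK$ have the velocity $\bb$. By dominated convergence and \eqref{eq:b3}, $\bb$ and its spatial derivatives are continuous for $x\neq0$. Write $D_t=\partial_t+\bb\cdot\nabla$. Since $D_t\log Z=\sigma(1-\eps tD_t\log\rho)$ and $t\sigma\leq1$,
\begin{align}\label{eq:traj}
|D_t\log\rho|\leq C_1\sigma,\qquad|D_t\log Z-\sigma|\leq\eps C_1\sigma .
\end{align}
In particular, $|D_t\log\rho|\leq2C_1D_t\log Z$. As $Z\geq1$, the trajectory $X$ of $\bb$ with $X(t)=x$ exists on all of $[0,t]$ and satisfies
\begin{align}\label{eq:annulus}
Z(t,x)^{-2C_1}\leq|X(t')|/|x|\leq Z(t,x)^{2C_1},\qquad0\leq t'\leq t .
\end{align}
We define $\widetilde w=\cT w$ by
\begin{align*}
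\widetilde w(t,x):=w^0(X(0))\exp\Big(-\int_0^t\div\bb(t',X(t'))\d t'\Big).
\end{align*}
It solves $\partial_t\widetilde w+\div(\widetilde w\bb)=0$. It is nonnegative and smooth in $x$, and it is even because $\bb$ is odd. Since $|\bb|\leq C_1\rho^{1-\eps}$ and $t\leq\eps$, it is supported in $B(0,4)$. For the same reason, $|X(0)|\leq2$ if $|x|\leq1$. Steps 3--5 show that $\widetilde w\in\cK$.

\medskip
\textbf{Step 3. -- The amplitude.}\\
By \eqref{eq:S3}, \eqref{eq:b1} and \eqref{eq:traj},
\begin{align*}
\div\bb\geq\big(\tfrac{15}8-C\eps\big)\sigma-C,\qquad D_t\log A\geq-\big(\tfrac74+3\eps C_1\big)\sigma .
\end{align*}
Thus $e^{-Ct}\widetilde w/A$ does not increase along trajectories. By \eqref{eq:initial}, $\widetilde w\leq\frac12e^{C\eps}A\leq A$.

\medskip
\textbf{Step 4. -- The derivatives.}\\
Let $m\geq1$, and assume \eqref{eq:Ka} for $\widetilde w$ at all lower orders. Follow one trajectory for as long as $|\nabla^m\widetilde w|\leq\Theta_m$ on it. For $|\beta|=m$, apply the Leibniz rule to $\partial^\beta\partial_i(\widetilde w\,\bb_i)$ and use \eqref{eq:b3}:
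\begin{align*}
|D_t\partial^\beta\widetilde w|&\leq d\sum_{j=0}^m\binom{m+1}{j+1}C_1\sigma(j+1)r^j(j!)^2\,\Theta_{m-j}\\
&=dC_1\sigma(m+1)\Theta_m\sum_{j=0}^m\binom mj^{-1}\leq6dC_1m\,\sigma\Theta_m .
\end{align*}
On the other hand, \eqref{eq:traj} and $Q=20dC_1$ give
\begin{align*}
D_t\log\Theta_m\geq-2\sigma+m\big(\tfrac Q2-C_1\big)\sigma\geq6dC_1m\,\sigma .
\end{align*}
So $\Theta_m-|\partial^\beta\widetilde w|$ does not decrease. It is positive at $t=0$ by \eqref{eq:initial}, and hence stays positive. By induction, $\widetilde w$ satisfies \eqref{eq:Ka}.

\medskip
\textbf{Step 5. -- The angular moment.}\\
Fix $\rho\leq1$ and consider times for which $Z=Z(t,\rho)\leq Z_*$. Let $M$ solve $\dot M=S(t,\rho)M$ with $M(0)=I$, and write $M=(I+E)Z^G$. Since $\partial_t\log Z=\sigma$,
\begin{align*}
\dot E=\sigma(GE-EG)+(S-\sigma G)(I+E),\qquad E(0)=0 .
\end{align*}
As long as $|E|\leq\frac12$, Eq.~\eqref{eq:S2} and Gronwall's lemma give
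\begin{align*}
|E(t)|\leq2Z^{2|G|}\int_0^t\frac{\eta a(1+t'a)^P+C}{(1+t'a)^{2|G|}}\d t'\leq\frac{2\eta Z^{P+1}}{P+1-2|G|}+C\eps\leq\frac{\eta Z^{P+1}}{4\ell_0}+C\eps .
\end{align*}
The last expression is less than $\frac12$, so the bound holds on the whole interval. In particular, $|M||M^{-1}|/\det M\leq C_0Z^P$. For large $Z_*$ we have $C_0\delta\leq\eta/4$. Hence \eqref{eq:F} and Lemma \ref{lem:profile} imply
\begin{align}\label{eq:moment}
\Big|\frac1{\det M}\int_{\Sp}Dk_0(\theta)\,g_\delta(M^{-1}\theta)\d\theta-Z^{-2}G\Big|\leq\frac\eta2Z^P+C\eps .
\end{align}

Now let $|x|=\rho$ and let $X$ be the trajectory through $(t,x)$. By \eqref{eq:annulus}, $|\log(|X|/\rho)|\leq C$ on $[0,t]$. From \eqref{eq:b1} and the second estimate in \eqref{eq:S1} we get
\begin{align*}
\dot X=S(t',\rho)X+O(\eps a\rho),\qquad\div\bb(t',X)=\tr S(t',\rho)+O(\eps a).
\end{align*}
Here $|S(t',\rho)|\leq C_1a$ and $at\leq Z_*$. Gronwall's lemma gives $X(0)=M(t)^{-1}x+O(\eps\rho)$. Liouville's formula gives $\exp\int_0^t\div\bb=(1+O(\eps))\det M(t)$. Finally, $\chi(X(0))=1$ and $|X(0)|^{-\gamma}=(1+O(\eps))\rho^{-\gamma}$. Therefore
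\begin{align}\label{eq:shape}
\widetilde w(t,x)=\eps\rho^{-\gamma}\Big(\frac{g_\delta(M^{-1}x)}{\det M}+O(\eps)\Big).
\end{align}
With \eqref{eq:close} and \eqref{eq:moment}, this yields $|\Phi_{\widetilde w}-Z^{-2}G|\leq\frac\eta2Z^P+C\eps\leq\eta Z^P$, which is \eqref{eq:Kb}.

\medskip
\textbf{Step 6. -- Conclusion.}\\
The set $\cK$ is convex and closed in the Fr\'echet space $C([0,\eps]\times(\R^d\setminus\{0\}))$. The functions in $\cT(\cK)$ have locally uniformly bounded derivatives in $x$ and, by the equation, in $t$. Hence $\cT(\cK)$ is relatively compact.

If $w_n\to w$ in $\cK$, dominated convergence gives $\sup_t|\bb_n-\bb|(t,x)\to0$ for each $x\neq0$. By \eqref{eq:b3}, $\bb_n$ and $D\bb_n$ then converge locally uniformly. By \eqref{eq:annulus} the trajectories do as well, so $\cT$ is continuous.

The Schauder--Tychonoff theorem provides a fixed point $w$. It is even and compactly supported, so $\bb=k*w$. The lower bound is \eqref{eq:shape} at $Z=2$, because $g_\delta\geq1$.
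\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take $\Lambda$ from Lemma \ref{lem:kernel}, valid for all $\Psi$ with $\|\Psi-\Psi_0\|_{\cA_c}\leq1$. Then take $\eps$ from Theorem \ref{thm:backward}. By Lemma \ref{lem:kernel}, \eqref{eq:close} holds if $\varkappa$ is small. Let $w$ be the resulting solution.

For $t\geq t_0>0$ and $\rho\leq8$ we have $A\leq C_{t_0}\rho^{\alpha+3\eps/4}$ and $r\leq C\rho^{-9/8}$. Thus $w$ extends continuously by $w(t,0)=0$. Put $\vartheta=\alpha+\eps/2$. Since $\frac98\vartheta\leq\alpha+\frac34\eps$, the product $Ar^\vartheta$ is bounded there. If $|x-y|\leq|x|/2$, then
\begin{align*}
|w(t,x)-w(t,y)|\leq CA\min(1,r|x-y|)\leq C_{t_0}|x-y|^\vartheta .
\end{align*}
For the other pairs the same bound follows from $w\leq A$. Hence $w(t)\in C^\vartheta_c(\R^d)$. By \eqref{eq:b3}, the velocity is Lipschitz with constant $C/t$. The flux $w\bb$ is bounded, so the equation holds in distributions across the origin and mass is conserved.

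Since $\gamma\leq\eps$,
\begin{align*}
w\leq\eps Nt^{-\gamma/\eps}(ta)^{\gamma/\eps}Z^{-7/4}\leq\eps Nt^{-\gamma/\eps},
\end{align*}
and Theorem \ref{thm:backward} gives the matching lower bound. As $t\to0$, $w(t)\to w^0$ pointwise for $x\neq0$, and in $L^1$ because $w\leq\eps N\rho^{-\gamma}$. For $p\geq d/\gamma$ we have $w^0\notin L^p$, so $\|w(t)\|_{L^p}\to\infty$ by Fatou's lemma.

Therefore $u(t)=w(\eps-t)$ is a classical solution satisfying $(i)$ and $(ii)$ with $T=\eps$. For $\lambda,\ell>0$, the function $\lambda u(\lambda\ell^\alpha t,\ell x)$ is again a solution. This allows us to prescribe both the mass and $T$.

Finally, let $s=1$ and let $\Psi\geq0$ be constant. The velocity $-\nabla v$ of a classical solution has divergence $\Psi u\geq0$. The solution is the push-forward of $u_0$ by a flow that does not decrease volume, so $\|u(t)\|_{L^\infty}\leq\|u_0\|_{L^\infty}$.
\end{proof}

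\begin{proof}[Proof of Theorem \ref{thm:main} $(i)$ and $(ii)$]
The function $\Psi_0=|\xi|^2/(\xi\cdot\Sigma\xi)$ is nonconstant. Combine Lemma \ref{lem:stable} with Theorem \ref{thm:general}.
\end{proof}

\begin{remark}[Self-similar blow-up]
Steps 1--5 also hold for $\chi\equiv1$, apart from the statement on the support. In that case $\cT$ preserves the closed convex subset of $\cK$ on which $w(\lambda^\eps t,\lambda x)=\lambda^{-\gamma}w(t,x)$ for $0<\lambda\leq1$. This subset contains $w_*$. A fixed point in it gives an exactly self-similar solution $(T-t)^{-\gamma/\eps}U(x/(T-t)^{1/\eps})$ with $U$ bounded. Its mass is infinite, and its velocity is normalized to vanish at the origin.
\end{remark}

\section{Weak solutions and convergence of discrete approximations}\label{sec:unique}
In this section $\nu$ is given by \eqref{eq:stable} with $\frac12<s<1$, and $t$ is again the forward time. The kernel $K$ is even, smooth away from the origin and homogeneous of degree $2s-d$. Since $\psi$ is comparable to $|\xi|^{2s}$, a measure with $\cF(\mu)<\infty$ has finite Riesz energy $\iint|x-y|^{2s-d}\d\mu\d\mu$. For a bounded Lipschitz vector field $\be$ we may thus define
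\begin{align*}
\cQ_\be(\mu,\mu'):=\frac12\iint\nabla K(x-y)\cdot(\be(x)-\be(y))\d\mu(x)\d\mu'(y).
\end{align*}
By dominated convergence, $\cQ_\be(\mu,\mu)$ is the derivative of $\cF((I+\lambda\be)_\#\mu)$ at $\lambda=0$. We use the modulated energy method of \cite{Due16,Ser20}. The next lemma is a commutator estimate of the kind proved there and in \cite{NRS22}.

\begin{lemma}\label{lem:comm}
If $f$ is the difference of two probability measures of finite energy, then
\begin{align*}
|\cQ_\be(f,f)|\leq C\|D\be\|_{L^\infty}\cF(f).
\end{align*}
\end{lemma}

\begin{proof}
Mollification does not increase $\cF(f)$. The mollified kernels of $\cQ_\be$ converge off the diagonal and are dominated by $C|x-y|^{2s-d}$. We may therefore assume $f\in L^1\cap L^2$. With $\varphi=K*f$,
\begin{align*}
\cQ_\be(f,f)=\int L\varphi\;\be\cdot\nabla\varphi\d x,\qquad2\cF(f)=\iint(\varphi(x)-\varphi(y))^2\nu(x-y)\d x\d y .
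\end{align*}
Both right-hand sides are continuous on $\dot H^s\cap\dot H^{2s}\subset\dot H^1$. It is thus enough to compare them for Schwartz functions $\varphi$. Symmetrizing and integrating by parts, we find that the first one equals
\begin{align*}
-\frac12\iint(\varphi(x)-\varphi(y))^2\Big[(\div\be(x)+\div\be(y))\nu(x-y)+(\be(x)-\be(y))\cdot\nabla\nu(x-y)\Big]\d x\d y .
\end{align*}
The boundary term on $\{|x-y|=\varrho\}$ is $O(\varrho^{2-2s})$ and disappears. Since $|h||\nabla\nu(h)|\leq C\nu(h)$, the claim follows.
\end{proof}

\begin{theorem}\label{thm:unique}
Let $u$ be a classical solution of mass one on $[0,T)$. Let $\mu$ be an energy solution, or a narrow limit of the minimizing movement scheme, with the same initial datum. Then $\mu=u$ on $[0,T)$.
\end{theorem}

\begin{proof}
\textbf{Step 1. -- A common formulation.}\\
In both cases there are a field $\bw$ with $\partial_t\mu+\div(\mu\bw)=0$, functions $D_n\geq0$, and measures $\mu_n(t)\to\mu(t)$ narrowly, with $\cF(\mu_n(t))\leq\cF(u_0)$, such that
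\begin{gather}
\cQ_\be(\mu_n,\mu_n)\leq D_n\|\be\|_{L^2(\mu_n)}\qquad\text{for a.e.\ $t$ and all $\be$},\label{eq:slope}\\
\limsup_{n\to\infty}\Big(\cF(\mu_n(t))+\frac12\int_0^tD_n^2\d t'\Big)+\frac12\int_0^t\!\int|\bw|^2\d\mu\d t'\leq\cF(u_0).\label{eq:EDI}
\end{gather}
For an energy solution, take $\mu_n=\mu$, $\bw=-\nabla K*\mu$ and $D_n=\|\bw\|_{L^2(\mu)}$.

For the scheme with step $\tau=\tau_n$, we use the De Giorgi interpolant. For $j\tau<t\leq(j+1)\tau$, let $\mu_n(t)$ minimize $\cF+W^2(\cdot,u_\tau^j)/(2(t-j\tau))$, and set $D_n(t)=W(\mu_n(t),u_\tau^j)/(t-j\tau)$. Comparing with $(I-\lambda\be)_\#\mu_n(t)$ and letting $\lambda\to0^+$ gives \eqref{eq:slope}. Summing the identity in \cite[Theorem 3.1.4]{AGS08} gives
\begin{align*}
\cF(\mu_n(t))+\frac12\int_0^tD_n^2\d t'+\sum_{i=1}^j\frac{W^2(u_\tau^i,u_\tau^{i-1})}{2\tau}\leq\cF(u_\tau^0)\leq\cF(u_0).
\end{align*}
Also $W^2(\mu_n(t),u_\tau(t))\leq8\tau\cF(u_0)$, so $\mu_n(t)\to\mu(t)$. The lower limit of the sum is at least $\frac12\int_0^t|\mu'|^2$, where $|\mu'|$ is the metric derivative \cite[Corollary 3.3.4]{AGS08}. By \cite[Theorem 8.3.1]{AGS08}, $\mu$ has a velocity field with $\|\bw\|_{L^2(\mu)}\leq|\mu'|$. This proves \eqref{eq:EDI}.

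\medskip
\textbf{Step 2. -- The modulated energy.}\\
Fix $T'<T$. On $[0,T']\times\R^d$, the functions $v$, $\nabla v$ and $\partial_tv=\sum_i\partial_iK*(u\,\partial_iv)$ are bounded and continuous, because $\nabla K$ is locally integrable. Write $\cQ=\cQ_{\nabla v}$. By Fubini's theorem,
\begin{align*}
2\cQ(\mu_n,u)=\int(|\nabla v|^2-\partial_tv)\d\mu_n,\qquad\cQ(u,u)=\int u|\nabla v|^2\d x=-\int u\,\partial_tv\d x .
\end{align*}
Testing the two continuity equations with $v$ gives
\begin{align}\label{eq:test}
\begin{split}
\cF(u(t))&=\cF(u_0)-\int_0^t\!\int u|\nabla v|^2\d x\d t',\\
\int v(t)\d\mu(t)&=2\cF(u_0)+\int_0^t\!\int(\partial_tv+\bw\cdot\nabla v)\d\mu\d t'.
\end{split}
\end{align}
Expand $\cQ(\mu_n,\mu_n)=\cQ(\mu_n-u,\mu_n-u)+2\cQ(\mu_n,u)-\cQ(u,u)$. Then \eqref{eq:slope}, Young's inequality and Lemma \ref{lem:comm} yield
\begin{align}\label{eq:Dn}
\frac12D_n^2\geq\int\Big(\frac12|\nabla v|^2-\partial_tv\Big)\d\mu_n-\int u|\nabla v|^2\d x-C\cF(\mu_n-u).
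\end{align}
Consider the bounded function
\begin{align*}
e(t):=\limsup_{n\to\infty}\cF(\mu_n(t)-u(t))=\limsup_{n\to\infty}\cF(\mu_n(t))+\cF(u(t))-\int v(t)\d\mu(t).
\end{align*}
Insert \eqref{eq:Dn} into \eqref{eq:EDI}, and use \eqref{eq:test} and Fatou's lemma. We obtain
\begin{align*}
e(t)+\frac12\int_0^t\!\int|\bw+\nabla v|^2\d\mu\d t'\leq C\int_0^te(t')\d t'.
\end{align*}
Hence $e=0$. Since $\widehat{\mu_n}\to\widehat\mu$ pointwise, Fatou's lemma gives $\cF(\mu(t)-u(t))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} $(iii)$ and $(iv)$]
Every sequence $\tau_n\to0$ has a subsequence along which $u_{\tau_n}(t)$ converges narrowly, for every $t$, to a narrowly continuous curve \cite[Corollary 3.3.4]{AGS08}; see also \cite[Theorem 3.6]{FPS25}. Theorem \ref{thm:unique} identifies this curve, and every energy solution, with $u$ on $[0,T)$. By continuity they also agree at $T$.
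\end{proof}

\section{Decay estimates for small exponents}\label{sec:decay}
We follow the flow interchange argument of \cite{MMS09,LMS18}. The additional point is that, for $p$ close to one, the Stroock--Varopoulos inequality is almost an identity. It therefore tolerates a kernel that changes sign.

\begin{proof}[Proof of Theorem \ref{thm:decay}]
\textbf{Step 1. -- Coercivity.}\\
Let $K_\lambda$ be the heat flow of $K$ at time $\lambda^2$, and let $\widetilde\nu_\lambda=\frac12\Delta K_\lambda$. By homogeneity, $|\widetilde\nu_\lambda(h)|\leq C(\lambda+|h|)^{-d-\alpha}$. Moreover, $\widetilde\nu_\lambda$ has integral zero, and $\widetilde\nu_\lambda\to\widetilde\nu:=\frac12\Delta K$ away from the origin. Write $[f]=f(x)-f(y)$. Then
\begin{align}\label{eq:form}
-\int f\,\Delta K_\lambda*g\d x=\iint[f][g]\,\widetilde\nu_\lambda(x-y)\d x\d y .
\end{align}
For $f\in H^1(\R^d)$, letting $\lambda\to0$ gives $\iint[f]^2\widetilde\nu=\int|\xi|^2\psi^{-1}|\widehat f|^2\geq c\|f\|^2_{\dot H^{1-s}}$. We also have $\iint[f]^2|\widetilde\nu|\leq C\|f\|_{\dot H^{1-s}}^2$.

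Let $q=(p+1)/2$. For $w\geq0$ we have the elementary inequalities
\begin{align}\label{eq:SV}
\Big(1-\Big(\frac{p-1}{p+1}\Big)^2\Big)[w^q]^2\leq[w][w^p]\leq[w^q]^2 .
\end{align}
Hence there is $p_1>1$ such that, for $1<p<p_1$ and every probability density $w$ with $w^q\in H^1(\R^d)$,
\begin{align}\label{eq:coercive}
\iint[w][w^p]\,\widetilde\nu\geq c\|w^q\|_{\dot H^{1-s}}^2\geq c\Big(\int w^p\d x\Big)^{1+\theta},\qquad\theta:=\frac{d+\alpha}{d(p-1)} .
\end{align}
The last step is Sobolev's inequality, followed by interpolation between $L^1$ and $L^{(p+1)d/(d-\alpha)}$.

\medskip
\textbf{Step 2. -- Flow interchange.}\\
By \cite[Lemma 4.6]{FPS25}, which needs no hypothesis on $\widetilde L$, we have $u_\tau^n\in L^2(\R^d)$. Let $w_t$ solve $\partial_tw=\Delta w^p$ with $w_0=u_\tau^n$. This solution is continuous in $L^1$ and bounded in $L^2$. For positive times it is bounded, and $w^q$ is locally in $L^2_tH^1_x$; see \cite{Vaz07}.

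Differentiate $\frac12\int w\,K_\lambda*w$, use \eqref{eq:form}, and let $\lambda\to0$, with \eqref{eq:SV} providing the domination. This gives
\begin{align*}
\cF(w_{t_0})-\cF(w_t)=\int_{t_0}^t\iint[w][w^p]\,\widetilde\nu,\qquad0<t_0<t .
\end{align*}
As $t_0\to0$, $w_{t_0}\to w_0$ in $L^{2d/(d+2s)}\subset\dot H^{-s}$. Put $y_n=\int(u_\tau^n)^p\d x$. By \eqref{eq:coercive} and lower semicontinuity,
\begin{align*}
\liminf_{t\to0^+}\frac{\cF(w_0)-\cF(w_t)}t\geq c\,y_n^{1+\theta}.
\end{align*}
The flow interchange inequality (\cite{MMS09}, \cite[Theorem 4.5]{FPS25}) bounds the left-hand side by $(y_{n-1}-y_n)/((p-1)\tau)$. Hence $y_{n-1}-y_n\geq c\tau y_n^{1+\theta}$.

\medskip
\textbf{Step 3. -- Conclusion.}\\
The sequence $(y_n)$ decreases. At each step, either $y_n\leq y_{n-1}/2$ or $y_n^{-\theta}-y_{n-1}^{-\theta}\geq c\tau$. One of the two occurs in at least half of the first $n$ steps, so
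\begin{align*}
y_n\leq2^{-n/2}y_0+C(n\tau)^{-1/\theta}.
\end{align*}
Here $y_0\leq C|\log\tau|^{d(p-1)/2}$. Take $n=\lceil t/\tau\rceil$ and let $\tau\to0$. The lower semicontinuity of the $L^p$ norm gives \eqref{eq:decay}.
\end{proof}

\section{Examples of kernels}\label{sec:examples}

\begin{example}[Kernels close to the fractional one]
For any $\lambda>0$, the density $\kappa(\theta)=1+\lambda\theta_1^2$ satisfies the assumptions of Theorem \ref{thm:main}, and
\begin{align*}
|h|^{-d-2s}\leq\nu(h)\leq(1+\lambda)|h|^{-d-2s}.
\end{align*}
Thus no ellipticity ratio larger than one guarantees boundedness for all $s$.
\end{example}

\begin{example}[Anisotropic permeability]
Let $\Pi$ be a constant, symmetric, positive definite matrix that is not a multiple of the identity. Darcy's law with permeability $\Pi$ and fractional pressure gives
\begin{align*}
\partial_tu=\div\big(u\,\Pi\nabla(-\Delta)^{-s}u\big).
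\end{align*}
The substitution $x=\Pi^{1/2}y$ turns this into Eq.~\eqref{eq:main} with $\psi(\xi)=(\xi\cdot\Pi^{-1}\xi)^s$. By Theorem \ref{thm:general}, blow-up occurs for $s=1$ and for all $s<1$ close to one. On the other hand, the hypothesis $\Delta K>0$ of \cite{CGPS26} reads $(d+2-2s)\lambda_{\min}(\Pi)>\tr\Pi$. For $\Pi=\operatorname{diag}(2,1)$ in the plane, the $L^\infty$ decay estimate therefore holds when $s<\frac12$ and fails when $s$ is close to one.
\end{example}

\begin{example}[Anisotropic logarithmic interaction]
In the plane, consider $K(x)=-\log|x|+\lambda x_1^2/|x|^2$. For $\lambda=1$ this is the dislocation interaction of \cite{MRS19}. It corresponds to \eqref{eq:pressure} with $s=1$ and $\Psi$ a positive multiple of $((1-\lambda)\xi_1^2+(1+\lambda)\xi_2^2)/|\xi|^2$. By Theorem \ref{thm:general}, its Wasserstein gradient flow has classical solutions that blow up if and only if $\lambda\neq0$.
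\end{example}

\begin{thebibliography}{CGPS26}
\bibitem[AGS08]{AGS08} L.~Ambrosio, N.~Gigli, and G.~Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. 2nd ed., Birkh\"auser, 2008.
\bibitem[BE24]{BE24} R.~Bianchini and T.~M.~Elgindi. Finite-time singularity formation for scalar stretching equations. arXiv:2407.16450.
\bibitem[CGPS26]{CGPS26} J.~A.~Carrillo, R.~Guimar\~aes, D.~Padilla-Garza, and R.~Shu. A variational approach to an anisotropic nonlocal porous medium equation with drift. arXiv:2611.24677.
\bibitem[CMZ23]{CMZ23} D.~C\'ordoba, L.~Mart\'inez-Zoroa, and F.~Zheng. Finite time singularities to the 3D incompressible Euler equations for solutions in $C^\infty(\R^3\setminus\{0\})\cap C^{1,\alpha}\cap L^2$. arXiv:2308.12197.
\bibitem[CSV13]{CSV13} L.~Caffarelli, F.~Soria, and J.~L.~V\'azquez. Regularity of solutions of the fractional porous medium flow. \emph{J. Eur. Math. Soc.} 15, 2013.
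\bibitem[CV11]{CV11} L.~Caffarelli and J.~L.~V\'azquez. Nonlinear porous medium flow with fractional potential pressure. \emph{Arch. Ration. Mech. Anal.} 202, 2011.
\bibitem[CV16]{CV16} L.~Caffarelli and J.~L.~V\'azquez. Regularity of solutions of the fractional porous medium flow with exponent $1/2$. \emph{St. Petersburg Math. J.} 27, 2016.
\bibitem[Due16]{Due16} M.~Duerinckx. Mean-field limits for some Riesz interaction gradient flows. \emph{SIAM J. Math. Anal.} 48, 2016.
\bibitem[EJ20]{EJ20} T.~M.~Elgindi and I.-J.~Jeong. On the effects of advection and vortex stretching. \emph{Arch. Ration. Mech. Anal.} 235, 2020.
\bibitem[Elg21]{Elg21} T.~M.~Elgindi. Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$. \emph{Ann. of Math.} 194, 2021.
\bibitem[FPS25]{FPS25} G.~Foghem, D.~Padilla-Garza, and M.~Schmidtchen. Gradient flow solutions for porous medium equations with nonlocal L\'evy-type pressure. \emph{Calc. Var. Partial Differential Equations}, 2025. arXiv:2311.15340.
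\bibitem[KS14]{KS14} A.~Kiselev and V.~\v{S}ver\'ak. Small scale creation for solutions of the incompressible two-dimensional Euler equation. \emph{Ann. of Math.} 180, 2014.
\bibitem[LMS18]{LMS18} S.~Lisini, E.~Mainini, and A.~Segatti. A gradient flow approach to the porous medium equation with fractional pressure. \emph{Arch. Ration. Mech. Anal.} 227, 2018.
\bibitem[LZ00]{LZ00} F.~Lin and P.~Zhang. On the hydrodynamic limit of Ginzburg--Landau vortices. \emph{Discrete Contin. Dynam. Systems} 6, 2000.
\bibitem[MMS09]{MMS09} D.~Matthes, R.~J.~McCann, and G.~Savar\'e. A family of nonlinear fourth order equations of gradient flow type. \emph{Comm. Partial Differential Equations} 34, 2009.
\bibitem[MRS19]{MRS19} M.~G.~Mora, L.~Rondi, and L.~Scardia. The equilibrium measure for a nonlocal dislocation energy. \emph{Comm. Pure Appl. Math.} 72, 2019.
\bibitem[NRS22]{NRS22} Q.-H.~Nguyen, M.~Rosenzweig, and S.~Serfaty. Mean-field limits of Riesz-type singular flows. \emph{Ars Inven. Anal.}, 2022.
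\bibitem[Ser20]{Ser20} S.~Serfaty. Mean field limit for Coulomb-type flows. \emph{Duke Math. J.} 169, 2020.
\bibitem[Ste70]{Ste70} E.~M.~Stein. \emph{Singular integrals and differentiability properties of functions}. Princeton University Press, 1970.
\bibitem[SV14]{SV14} S.~Serfaty and J.~L.~V\'azquez. A mean field equation as limit of nonlinear diffusions with fractional Laplacian operators. \emph{Calc. Var. Partial Differential Equations} 49, 2014.
\bibitem[V\'az07]{Vaz07} J.~L.~V\'azquez. \emph{The porous medium equation: mathematical theory}. Oxford University Press, 2007.
\end{thebibliography}

\end{document}
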